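\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\pgr}{p_{\mathrm{gr}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Lab}{\mathscr{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\mass}{\mathfrak{m}}

\title{A short proof of the scaling limit theorem\\ for planar maps with stable face-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical bipartite Boltzmann map whose face-degrees are attracted to a stable law of index $\alpha\in(1,2]$, conditioned on its number of vertices, edges or faces. A theorem of Marzouk states that, once rescaled, it converges to the Brownian map if $\alpha=2$, and along subsequences to spaces of Hausdorff dimension $2\alpha$ if $\alpha<2$. We give a short proof, based on two symmetries of the coding tree and one comparison with a random walk. It uses no height process, no stable excursion and no continuous label process of index $\alpha<2$.
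\end{abstract}

\section{Introduction and main result}

All maps in this paper are finite, planar, rooted and bipartite. Given non-negative numbers $\q=(q_k)_{k\ge1}$, the weight of a map is the product of $q_{\deg(f)/2}$ over its faces $f$. A pointed map, that is, a map with a marked vertex $\star$, has the weight of the underlying map. We suppose that $\q$ is \emph{admissible and critical}. By \cite{MM07}, see also \cite[Section~7]{Mar16}, this means that for some $Z_\q>1$,
\begin{equation}\label{eq:mu}
\mu(0)=Z_\q^{-1},\qquad \mu(k)=Z_\q^{k-1}\binom{2k-1}{k-1}q_k\quad(k\ge1)
\end{equation}
is a probability measure with mean one. On the positive integers, $\mu$ is proportional to the law of the half-degree of the root-face of a pointed Boltzmann map. We suppose that $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $(\xi_i)$ be i.i.d.\ with law $\mu$ and put $X_m=\sum_{i=1}^m(\xi_i-1)$. We fix an increasing sequence $(B_n)$ such that $X_n/B_n$ converges in law to the variable with Laplace transform $s\mapsto\exp(s^\alpha)$.

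For $S=E,V,F$ respectively, let $\P^\q_{S=n}$ be the law proportional to the weights on maps with $n-1$ edges, $n+1$ vertices, or $n$ faces, and let $\P^{\q,\bullet}_{S=n}$ be its analogue on pointed maps. Throughout, $n$ runs over the integers for which these laws exist, so no aperiodicity is assumed. We write $\zeta(M)$ for the number of edges of a map $M$, and we equip its vertex set with the graph distance $\dgr$ and the uniform probability $\pgr$.

\begin{thm}[Marzouk \cite{Mar18}]\label{thm:main}
Let $S\in\{E,V,F\}$ and let $M_n$ have law $\P^\q_{S=n}$ or $\P^{\q,\bullet}_{S=n}$. Every subsequence has a further subsequence along which
\[\big(M_n,\,B_{\zeta(M_n)}^{-1/2}\dgr,\,\pgr\big)\longrightarrow(\M,\D,\mass)\]
in distribution for the Gromov--Hausdorff--Prokhorov topology. Moreover:
\begin{enumerate}
\item If $\alpha=2$, the whole sequence converges and $(\M,(9/8)^{1/4}\D,\mass)$ is the standard Brownian map.
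\item If $\alpha<2$, every such limit almost surely has Hausdorff dimension $2\alpha$.
\end{enumerate}
\end{thm}

The Brownian map was identified as a scaling limit by Le Gall \cite{LG13} and Miermont \cite{Mie13}. The case $\alpha<2$ goes back to Le Gall \& Miermont \cite{LGM11}, who assumed power-law weights. For pure power tails, Curien, Miermont \& Riera \cite{CMR25} have since shown that no extraction is needed; we neither use nor reprove this.

The proof in \cite{Mar18} codes the map by a labelled tree and starts from the convergence of the height process of that tree. The closest later work is \cite{Mar19,Mar22}, on prescribed degrees, from which we take the idea that the {\L}ukasiewicz path is the only coding of the tree that matters. In \cite{Mar18,Mar19}, tightness of the labels needs a mirror argument and a separate control of long ancestral lines, and the Gaussian limit needs a spinal decomposition of the conditioned tree. The dimension is computed in \cite{LGM11}, and for L\'evy maps in \cite{KM24}, after constructing a continuous label process and proving that the discrete labels converge to it. We replace these three steps as follows.
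\begin{itemize}
\item \emph{Tightness.} The label increments are invariant under rotation, so any time interval can be moved to the very end of the tree. There the {\L}ukasiewicz path can only be large if it then descends fast, which has exponentially small probability.
\item \emph{Gaussian limit.} Given the degrees along an ancestral line, the positions of the ancestors among their siblings are independent and uniform. Kolmogorov's inequality then shows that the conditional variance of a label is close to $2/3$ times the {\L}ukasiewicz path.
\item \emph{Dimension.} We bound the volume of balls before passing to the limit, by applying Sparre Andersen's theorem to the labels of the ancestors of a uniform vertex.
\end{itemize}
A single estimate, Lemma~\ref{lem:dom}, handles the three conditionings at once.

These devices have precedents. Re-rooting is a familiar tool; for looptrees see \cite[Remark~4.6]{CK14}. Shuffling children is the symmetrisation of Addario-Berry \& Albenque \cite{ABA21}, and the sums to which we apply it are globally centred in the sense of Marckert \cite{Mck08}. Enclosing a ball by an ancestor with a low label is the strategy of \cite{LGM11}. The passage from labels to distances in Section~\ref{sec:maps} follows Le Gall \cite{LG07,LG13}.

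Apart from classical probability and combinatorics, we import two results. One is the bijection of Section~\ref{sec:bij}. The other is the identity \eqref{eq:LG}, a property of the Brownian map itself, on which the earlier proofs also rest.

Section~\ref{sec:trees} sets up the coding and Section~\ref{sec:cont} defines the Brownian map. Section~\ref{sec:labels} contains the three arguments above, and Section~\ref{sec:maps} deduces Theorem~\ref{thm:main}. The letters $c,C$ denote positive constants which may change from line to line and never depend on $n$.

\section{Maps and labelled trees}\label{sec:trees}

\subsection{Plane trees}

Let $T$ be a plane tree with vertices $u_0,\dots,u_N$ in lexicographical order. A vertex $w$ has $k_w$ children $w1,\dots,wk_w$. We put $k_i=k_{u_i}$ and call $(k_0,\dots,k_N)$ the \emph{word} of $T$. The {\L}ukasiewicz path is $W(j)=\sum_{i<j}(k_i-1)$, and we also write $W(u_j)$ for $W(j)$. It is non-negative up to time $N$, with $W(N)=0$ and $W(N+1)=-1$. The descendants of $u_i$, including $u_i$, are $u_i,\dots,u_j$, where $j\ge i$ is the first index with $W(j+1)<W(i)$.

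Write $w\prec z$ if $w$ is a strict ancestor of $z$. In this case, let $r_w(z)\in\{0,\dots,k_w-1\}$ be the number of children of $w$ to the right of the one which leads to $z$. Then
\begin{equation}\label{eq:W}
W(z)=\sum_{w\prec z}r_w(z).
\end{equation}

We also need the \emph{cycle lemma}. A word of length $l$ on $\Z_+$ with $\sum(k_i-1)=-1$ has $l$ distinct rotations. Exactly one of them is the word of a tree, namely the one starting where the partial sums first reach their minimum.

\subsection{Labelled trees}

A \emph{bridge} of length $k$ is a sequence of $k$ integers, all at least $-1$, with sum zero. There are $\binom{2k-1}{k-1}$ of them. A \emph{labelling} of $T$ is a function $\ell:T\to\Z$, zero at the root, such that for each internal vertex $w$ the sequence
\[\ell(w1)-\ell(w),\quad\ell(w2)-\ell(w1),\quad\dots,\quad\ell(wk_w)-\ell(w(k_w-1))\]
is a bridge. Thus a vertex has the same label as its last child, hence as its last descendant.

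Put $L(i)=\ell(u_i)$. If $u_i=wj$, then $u_{i-1}$ is $w$ when $j=1$, and is the last descendant of $w(j-1)$ otherwise. In both cases $L(i)-L(i-1)$ is the $j$-th step of the bridge of $w$. Since $L(N)=L(0)=0$, we may extend $L$ to $\Z$ with period $N$. Both $L$ and $W$ are interpolated linearly.

Let $Y_{k,r}$ be the sum of the first $r$ steps of a uniform bridge of length $k$, for $0\le r\le k$. The steps are exchangeable, so $Y_{k,r}$ is centred and has the law of $-Y_{k,k-r}$. Furthermore, for $p\ge2$,
\begin{equation}\label{eq:bridge}
\sigma^2(k,r):=\E[Y_{k,r}^2]=\frac{2r(k-r)}{k+1},\qquad \E[|Y_{k,r}|^p]\le C_p\,r^{p/2}.
\end{equation}
Indeed, adding one to each step gives a uniform weak composition of $k$ into $k$ parts. So $Y_{k,r}+r$ is beta-binomial with parameters $(k;r,k-r)$, which gives the variance. Next, a uniform bridge is a centred random walk with step law $\sum_{j\ge-1}2^{-j-2}\delta_j$ conditioned to be at $0$ at time $k$. By the local limit theorem, its first $\lfloor k/2\rfloor$ steps have a density bounded by a constant with respect to those of the free walk. This gives the moment bound for $r\le k/2$, and the symmetry $r\leftrightarrow k-r$ gives the rest.

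\subsection{From labelled trees to pointed maps}\label{sec:bij}

Take a labelled tree with $N\ge1$ edges and merge every internal vertex with its last child. Let $v_i$ be the class of $u_i$. Each class contains exactly one leaf, and $v_N=v_0$, so we extend $(v_i)$ with period $N$. Add a vertex $\star$ with label $\min L-1$. For $0\le i<N$, draw an edge from $v_i$ to $v_{s(i)}$, where
\[s(i)=\min\{j>i:L(j)=L(i)-1\},\]
or from $v_i$ to $\star$ if there is no such $j$. The root-edge is the one drawn from index $0$, with either orientation.

We use the following theorem of Bouttier, Di Francesco \& Guitter \cite{BDG04}, in the form obtained by composing it with the bijection of Janson \& Stef\'ansson \cite{JS15}; see \cite[Section~2.1]{Mar19} or \cite[Lemma~2.2]{Mar22}. \emph{This construction is a bijection between pointed maps and pairs formed by a labelled tree and a choice of orientation. Faces of degree $2k$ correspond to vertices of the tree with $k$ children, and}
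\begin{equation}\label{eq:star}
\dgr(v_i,\star)=L(i)-\min L+1.
\end{equation}

\subsection{Random labelled trees}

Let $A$ be $\Z_+$, $\{0\}$ or $\Z_+\setminus\{0\}$ when $S$ is $E$, $V$ or $F$ respectively, and put $a=\mu(A)>0$. Let $(T_n,\ell)$ code a map of law $\P^{\q,\bullet}_{S=n}$. Its law is proportional to $\prod_{w:k_w\ge1}q_{k_w}$ on labelled trees having exactly $n$ vertices with $k_w\in A$. Sum over the labellings and use \eqref{eq:mu} together with $\sum_w(k_w-1)=-1$. We find that $\P(T_n=t)$ is proportional to $\prod_{w\in t}\mu(k_w)$ and that, given $T_n$, the bridges are independent and uniform. In particular, given $T_n$,
\begin{equation}\label{eq:sum}
\ell(z)\text{ is a sum over }w\prec z\text{ of independent variables distributed as }-Y_{k_w,r_w(z)}.
\end{equation}

From now on $N$, $W$ and $L$ refer to $T_n$; note that $N=\zeta(M_n)\ge n-1$. We let $\lambda$ be the number of leaves of $T_n$ and $\Delta=\max_ik_i$. Given the labelled tree, $I$ denotes a uniform element of $\{0,\dots,N\}$.

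\begin{lem}\label{lem:rot}
Given $N$, the sequence $(L(i)-L(i-1))_{i\in\Z}$ is stationary.
\end{lem}

\begin{proof}
Put $i,j\in\{1,\dots,N\}$ in the same block when $u_i$ and $u_j$ are siblings. This is the classical bijection between plane trees with $N$ edges and non-crossing partitions of $\{1,\dots,N\}$; see \cite{KM17}. A labelled tree is therefore the same thing as a non-crossing partition together with a vector $(L(i)-L(i-1))_{1\le i\le N}$ whose entries are at least $-1$ and sum to zero on each block. Its weight is the product of $q_{|b|}$ over the blocks $b$, and the conditioning involves only $N$ and the number of blocks. All of this is invariant under $i\mapsto i+1$ modulo $N$.
\end{proof}

\section{The continuous labelled tree and the Brownian map}\label{sec:cont}

This section concerns $\alpha=2$ only. Let $\X$ be $\sqrt2$ times the standard Brownian excursion. Given $\X$, let $\Lab$ be the continuous centred Gaussian process with covariance $\frac23\min_{[s,t]}\X$ at times $s\le t$. For $s\le t$, define the symmetric function
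\[D_\Lab(s,t)=\Lab_s+\Lab_t-2\max\Big(\min_{[s,t]}\Lab,\ \min_{[0,s]\cup[t,1]}\Lab\Big).\]
Let $\D^*$ be the largest pseudo-distance on $[0,1]$ which is bounded by $D_\Lab$ and vanishes at every pair $s\le t$ with $\X_s=\X_t=\min_{[s,t]}\X$. It is continuous. As $\frac23\sqrt2=(8/9)^{1/2}$, the standard Brownian map is the quotient $[0,1]/\{\D^*=0\}$, with the distance $(9/8)^{1/4}\D^*$ and the image of the Lebesgue measure.

Le Gall \cite[Corollary~7.3]{LG13} proved that if $U,U'$ are independent, uniform on $[0,1]$ and independent of $(\X,\Lab)$, then
\begin{equation}\label{eq:LG}
\D^*(U,U')\quad\text{has the law of}\quad\Lab_{U'}-\min\Lab.
\end{equation}

\section{Scaling limits of labelled trees}\label{sec:labels}

For $t\in[0,1]$, put $W_{(n)}(t)=B_N^{-1}W(Nt)$ and $L_{(n)}(t)=B_N^{-1/2}L(Nt)$. Say that a vertex $u$ is \emph{$(m,\rho)$-enclosed} if it has an ancestor $w$ with at most $m$ descendants such that $\ell(u)-\ell(w)>\rho$.

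\begin{thm}\label{thm:labels}
\begin{enumerate}
\item For every $\beta\in(0,1/(2\alpha))$, the $\beta$-H\"older norms of the processes $L_{(n)}$ are tight.
\item If $\alpha<2$, there is $C$ such that for all $\delta\in(0,1/4)$ and $r>0$,
\[\limsup_{n\to\infty}\P\big(u_I\text{ is not }(\delta n,rB_n^{1/2})\text{-enclosed}\big)\le C\,(r^2\delta^{-1/\alpha})^{(\alpha-1)/3}.\]
\item If $\alpha=2$, then $(W_{(n)},L_{(n)})\to(\X,\Lab)$ in distribution for the uniform topology.
\end{enumerate}
\end{thm}

We use the following standard facts. The sequence $(B_n)$ varies regularly with index $1/\alpha$, and $(X_{\lfloor nt\rfloor}/B_n)_{t\ge0}$ converges in the Skorokhod topology to a stable L\'evy process \cite[Theorem~16.14]{Kal02}. Next, let $X'$ be a random walk on $\Z$ such that $X'_n/B_n$ converges in law to a positive multiple of our stable variable. The density of that variable is bounded and is positive at $0$, so Gnedenko's local limit theorem \cite[\S50]{GK54} gives
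\begin{equation}\label{eq:llt}
\sup_x\P(X'_n=x)\le C/B_n,\qquad \P(X'_n=-1)\ge c/B_n\quad\text{whenever this probability is not zero.}
\end{equation}

\subsection{Comparison with the unconditioned walk}

Extend $(k_i)$ with period $N+1$ and put $\hat k_i=k_{I+i}$. The sequence $(\hat k_i)_{i\in\Z}$ is stationary.

\begin{lem}\label{lem:dom}
There is $C$ such that for every $m\le n/2$, the law of any $m$ consecutive terms of $\hat k$ is at most $C\mu^{\otimes m}$.
\end{lem}

\begin{proof}
As in \cite{Kor12}, we observe the walk at its steps in $A$. Let $\tau_j$ be the $j$-th index $i$ with $\xi_i\in A$. Then $X'_j=X_{\tau_j}$ is a random walk. Since $\tau_n/n\to1/a$, the ratio $X'_n/B_n$ converges in law to the value of the stable process at time $1/a$, so \eqref{eq:llt} applies.

Give a word $\omega$ the weight $\mu(\omega)=\prod_i\mu(\omega_i)$. Let $\Omega_n$ be the set of finite words with $\sum(\omega_i-1)=-1$ and with exactly $n$ letters in $A$. Among the rotations of such a word, one codes a tree and $n$ end with a letter of $A$. The words of trees in $\Omega_n$ therefore have total weight $\P(X'_n=-1)/n$. Hence, for $\omega\in\Omega_n$ of length $l\ge n$,
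\begin{equation}\label{eq:law}
\P\big((\hat k_0,\dots,\hat k_N)=\omega\big)=\frac nl\,\frac{\mu(\omega)}{\P(X'_n=-1)}\le CB_n\,\mu(\omega).
\end{equation}

Fix a word $\omega'$ of length $m$, and let $n'\ge n/2$ be $n$ minus its number of letters in $A$. An element of $\Omega_n$ which starts with $\omega'$ reads $\omega'\omega''\omega'''$, where $\omega''$ ends with its $n'$-th letter in $A$ and $\omega'''$ has no letter in $A$. Once $\omega'''$ is fixed, the possible $\omega''$ have total weight $\P(X'_{n'}=x)\le C/B_n$, for some $x$. The possible $\omega'''$ have total weight at most $\sum_{j\ge0}(1-a)^j=1/a$. Summing \eqref{eq:law} gives $\P((\hat k_0,\dots,\hat k_{m-1})=\omega')\le C\mu(\omega')$.
\end{proof}

\begin{lem}\label{lem:lln}
\begin{enumerate}
\item In probability, $N/n\to1/a$ and $n^{-1}\max_{j\le N+1}\big|\#\{i<j:k_i=0\}-\mu(0)j\big|\to0$.
\item The ratio $n/(\lambda+1)$ converges to $a/\mu(0)$ in $L^1$.
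\item If $\alpha=2$, then $\Delta/B_N\to0$ in probability and $W_{(n)}\to\X$ in distribution.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f\ge0$ and that $c_n^{-1}\sum_{i\le tn}f(\xi_i)\to t$ in probability for each $t>0$. Cut $[0,tn]$ into boundedly many intervals of length at most $n/2$ and apply Lemma~\ref{lem:dom} to each. This gives $c_n^{-1}\sum_{0\le i<tn}f(\hat k_i)\to t$ in probability, and by monotonicity the convergence is locally uniform in $t$.

Take first $f=\mathbf 1_A$ and $c_n=an$. The sum over one period equals $n$, so $N/n\to1/a$. Since $(k_0,\dots,k_N)$ is a stretch of $(\hat k_0,\dots,\hat k_{2N+1})$, we then get, for any $f$ as above,
\begin{equation}\label{eq:lln}
\max_{j\le N+1}\Big|c_n^{-1}\sum_{i<j}f(k_i)-\frac jn\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}
The choice $f=\mathbf 1_{\{0\}}$ completes (i) and gives (ii) in probability. Lemma~\ref{lem:dom} and a binomial tail bound give $\P(\lambda<\mu(0)n/4)\le Ce^{-cn}$. As $n/(\lambda+1)\le n$, the convergence holds in $L^1$.

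If $\alpha=2$, Raikov's theorem \cite[\S28]{GK54} states that $B_n^{-2}\sum_{i\le n}(\xi_i-1)^2\to2$ in probability. So \eqref{eq:lln} holds with $f(k)=(k-1)^2$ and $c_n=2B_n^2$. It yields $B_N^{-2}\sum_{i\le N}(k_i-1)^2\to2$ and $\Delta/B_N\to0$. By \eqref{eq:law}, given its multiset of letters, the word $(\hat k_0,\dots,\hat k_N)$ is in uniformly random order. The two limits just obtained are the hypotheses of the invariance principle for sampling without replacement \cite[Theorem~24.1]{Bil68}. Thus the partial sums of $(\hat k_i-1)/B_N$ converge to $\sqrt2$ times the Brownian bridge. Rotating them at their first minimum produces $W/B_N$, and rotating the Brownian bridge at its unique minimum produces the Brownian excursion \cite{Ver79}.
\end{proof}

\subsection{Tightness of the label process}

\begin{proof}[Proof of Theorem~\ref{thm:labels}(i)]
Let $G=\{N+1\le2n/a\}$, whose probability tends to one. Fix integers $p\ge1$ and $1\le m\le n/2$. By Lemma~\ref{lem:rot}, given $N$, each increment $L(i+m)-L(i)$ has the law of $L(N)-L(N-m)=-L(N-m)$.

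For independent centred variables, the Marcinkiewicz--Zygmund and Minkowski inequalities give $\|\sum Y_w\|_{2p}^2\le C\sum\|Y_w\|_{2p}^2$. Apply this to \eqref{eq:sum}, and use \eqref{eq:bridge} and \eqref{eq:W}:
\[\E\big[|L(i+m)-L(i)|^{2p};G\big]\le C\,\E\big[W(N-m)^p;G\big].\]
Now $W(N-m)=\sum_{i=N-m}^{N-1}(1-k_i)$, because $W(N)=0$. Splitting this sum at any $b\in\{N-m,\dots,N\}$ shows that it is at most
\[R_b:=\max_{0\le j\le m}\sum_{i=b-j}^{b-1}(1-k_i)+\max_{0\le j\le m}\sum_{i=b}^{b+j-1}(1-k_i).\]
Therefore $m\,W(N-m)^p\le\sum_{b=0}^NR_b^p=(N+1)\,\E[R_I^p\mid T_n]$. Each of the two terms of $R_I$ depends on $m$ consecutive terms of $\hat k$, so Lemma~\ref{lem:dom} gives
\[\E\big[W(N-m)^p;G\big]\le C\,\frac nm\,\E\Big[\max_{j\le m}(-X_j)^p\Big].\]

By the functional limit theorem, there is an integer $x\le CB_m$ such that $X$ reaches $-x$ by time $m$ with probability at most $1/2$. Its negative steps all equal $-1$, so by the strong Markov property it reaches $-jx$ by time $m$ with probability at most $2^{-j}$. The last expectation is thus at most $CB_m^p$. For any $\theta<1/\alpha$, regular variation gives $B_m\le C(m/n)^\theta B_n$, and we conclude that
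\[\E\big[|L(i+m)-L(i)|^{2p};G\big]\le C\,B_n^p\,(m/n)^{p\theta-1}.\]
Apply Kolmogorov's criterion to $\mathbf 1_G\,B_n^{-1/2}L(nt)$ on $[0,2/a]$. Its $\beta$-H\"older norm is bounded in $L^{2p}$ whenever $\beta<\theta/2-1/p$. Take $p$ large and $\theta$ close to $1/\alpha$. Since $N/n$ and $B_N/B_n$ converge in probability to positive constants, the claim follows.
\end{proof}

\subsection{Labels of the ancestors in the non-Gaussian case}

Let $\alpha<2$. Let $K$ have the law $\P(K=k)=k\mu(k)$ and put $\pi(x)=\P(K>x)$. By Karamata's theorem, $\pi$ varies regularly with index $1-\alpha\in(-1,0)$, and $\E[\min(K,x)]\le Cx\pi(x)$ for $x\ge c$.

For $h\ge1$, consider the pairs $(t,z)$ formed by a plane tree and a vertex at height $h$, and put $Q_h(t,z)=\prod_{w\in t}\mu(k_w)$. This is a probability measure, with the following description. The $h$ strict ancestors of $z$ have i.i.d.\ degrees $K_1,\dots,K_h$ distributed as $K$, and each continues the line through a uniform child. The other children, and $z$ itself, are roots of independent Galton--Watson trees with offspring law $\mu$. Label $t$ uniformly, and let $\Sigma_i$ be $\ell(z)$ minus the label of the $i$-th ancestor of $z$. Then $\Sigma$ is a random walk. Its step $Y$ is distributed as $Y_{K,j}$, where $j$ is uniform modulo $K$ given $K$. This step is symmetric, because $Y_{k,j}$ has the law of $-Y_{k,k-j}$.

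\begin{proof}[Proof of Theorem~\ref{thm:labels}(ii)]
Put $m=\lfloor\delta n\rfloor$ and $\rho=rB_n^{1/2}$. We first show that for every $h\ge1$,
\begin{equation}\label{eq:split}
\P\big(u_I\text{ is not }(m,\rho)\text{-enclosed}\big)\le C\,Q_h(|t|>m)+C\,\P\Big(\max_{i\le h}\Sigma_i\le\rho\Big).
\end{equation}
Say that a sequence indexed by $\Z$ \emph{shows} $(t,z)$ if the word of $t$ appears in it with $z$ at position $0$. Two words of trees which cover a common position are nested, and the inner one describes a subtree of the outer one. So a sequence shows at most one pair of height $h$. An i.i.d.\ sequence of law $\mu$ shows $(t,z)$ with probability $Q_h(t,z)$. The sequence $\hat k$ shows $(t,z)$ exactly when $u_I$ has an $h$-th ancestor whose subtree, marked at $u_I$, is $(t,z)$.

When $|t|\le m$, these events depend only on the positions $|i|<m$, and $2m\le n/2$. By Lemma~\ref{lem:dom}, $\hat k$ shows no pair of height $h$ with $|t|\le m$ with probability at most $CQ_h(|t|>m)$. It shows a given such pair with probability at most $CQ_h(t,z)$. Since the bridges are independent and uniform given $T_n$, this proves \eqref{eq:split}.

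\emph{The first term.} By Kemperman's formula and \eqref{eq:llt}, a forest of $x$ Galton--Watson trees has more than $m/2$ vertices with probability
\[\sum_{j>m/2}\frac xj\,\P(X_j=-x)\le Cx\sum_{j>m/2}\frac1{jB_j}\le\frac{Cx}{B_m}.\]
Under $Q_h$, the tree consists of $h$ vertices and a forest of at most $K_1+\dots+K_h$ trees. So for $h\le m/2$,
\[Q_h(|t|>m)\le C\,\E\Big[\min\Big(1,\frac{K_1+\dots+K_h}{B_m}\Big)\Big]\le Ch\,\frac{\E[\min(K,B_m)]}{B_m}\le Ch\,\pi(B_m).\]

\emph{The second term.} By \eqref{eq:bridge}, $\E[Y^2\mid K]=(K-1)/3$ and $\E[Y^4\mid K]\le CK^2$. The Paley--Zygmund inequality gives $\P(Y^2>K/12\mid K)\ge c$ on $\{K\ge2\}$, whence $\P(|Y|>\rho)\ge c\,\pi(\rho^2)$ for $\rho\ge1$. Let $g=\lceil1/\pi(\rho^2)\rceil$. The maximal inequality for symmetric steps \cite[Section~V.5]{Fel71} yields
\[\P(\Sigma_g<-\rho)\ge\tfrac14\big(1-\P(|Y|\le\rho)^g\big)\ge c.\]
By Sparre Andersen's theorem \cite[Section~XII.7]{Fel71}, a symmetric random walk is negative at all the times $1,\dots,J$ with probability at most $\binom{2J}J4^{-J}\le J^{-1/2}$. Apply this to $(\Sigma_{gj})_j$ and use the Markov property at time $g$:
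\[\P(\Sigma_g<-\rho)\,\P\Big(\max_{i\le gJ}\Sigma_i\le\rho\Big)\le\P\big(\Sigma_{gj}<0\text{ for }1\le j\le J+1\big)\le J^{-1/2}.\]

Finally, fix $J$ and take $h=gJ$. Then $h=n^{1-1/\alpha+o(1)}$, so $h\le m/2$ for large $n$. By regular variation,
\[g\,\pi(B_m)\longrightarrow\varepsilon:=(r^2\delta^{-1/\alpha})^{\alpha-1}.\]
The upper limit of \eqref{eq:split} is thus at most $C(J\varepsilon+J^{-1/2})$, with $C$ independent of $\delta$, $r$ and $J$. We may assume that $\varepsilon\le1$, and we choose $J=\lceil\varepsilon^{-2/3}\rceil$.
\end{proof}

\subsection{Marginals in the Gaussian case}

Let $\alpha=2$. By \eqref{eq:sum}, the variance of $\ell(z)$ given $T_n$ is $\Gamma(z)=\sum_{w\prec z}\sigma^2(k_w,r_w(z))$.

\begin{lem}\label{lem:var}
The maximum of $B_N^{-1}|\Gamma(z)-\frac23W(z)|$ over $z=u_I$ and its ancestors tends to $0$ in probability.
\end{lem}

\begin{proof}
Write $r_w=r_w(u_I)$, and let $\mathcal F$ be generated by the sequence $(k_w)_{w\prec u_I}$. Permute cyclically the children of one ancestor $w$, each child carrying its subtree along. This is a bijection on trees with a marked vertex. It preserves the law of $(T_n,u_I)$ and the degrees of the ancestors, and it changes only $r_w$, by one modulo $k_w$. Hence, given $\mathcal F$, the $r_w$ are independent and uniform on $\{0,\dots,k_w-1\}$.

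By \eqref{eq:W}, the differences $\Gamma(z)-\frac23W(z)$ are the partial sums of the variables $\sigma^2(k_w,r_w)-\frac23r_w$. Given $\mathcal F$, these are independent and bounded in absolute value by $2(k_w-1)$. They are also centred, since
\[\frac1k\sum_{r=0}^{k-1}\frac{2r(k-r)}{k+1}=\frac{k-1}3=\frac1k\sum_{r=0}^{k-1}\frac23r.\]
By Kolmogorov's maximal inequality given $\mathcal F$, it remains to check that $B_n^{-2}\sum_{w\prec u_I}(k_w-1)^2\to0$ in probability. This sum is at most $\Delta\big(\sum r_w+\sum(k_w-1-r_w)\big)$, and both sums in the bracket have the law of $W(I)$. Lemma~\ref{lem:lln} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}(iii)]
The pair $(W_{(n)},L_{(n)})$ is tight by part (i) and Lemma~\ref{lem:lln}. Let $(\X,\Lab')$ be a subsequential limit. Take $U=(U_1,\dots,U_p)$ uniform on $[0,1]^p$ and independent of everything else, and put $I_j=\lfloor(N+1)U_j\rfloor$. We condition on $T_n$ and $U$, and write $[x,y]$ for the interval between $x$ and $y$ in either order.

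Let $y$ be the last common ancestor of $u_{I_j}$ and $u_{I_l}$. In the covariance of their labels, the bridges of the vertices $w\prec y$ contribute $\Gamma(y)$, the bridge of $y$ contributes at most $\Delta$ in absolute value, and the others contribute nothing. The indices in $[I_j,I_l]$ are those of descendants of $y$, and one of these is $y$ or a child of $y$. So $W(y)\le\min_{[I_j,I_l]}W\le W(y)+\Delta$. By Lemmas~\ref{lem:lln} and~\ref{lem:var},
\[B_N^{-1}\Big(\operatorname{Cov}\big(L(I_j),L(I_l)\mid T_n,U\big)-\tfrac23\min_{[I_j,I_l]}W\Big)\longrightarrow0\quad\text{in probability.}\]

Fix real numbers $\theta_1,\dots,\theta_p$. The variable $B_N^{-1/2}\sum_j\theta_jL(I_j)$ is a sum of conditionally independent centred terms, one for each bridge. By \eqref{eq:bridge} and \eqref{eq:W}, their third absolute moments add up to at most
\[CB_N^{-3/2}\sum_j\sum_{w\prec u_{I_j}}r_w(u_{I_j})^{3/2}\le C\,(\Delta/B_N)^{1/2}\max_i W(i)/B_N,\]
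which tends to $0$ in probability. Up to a constant, this quantity bounds the difference between the conditional characteristic function and that of the centred Gaussian law with the same variance (Lyapunov's bound). Passing to the limit, we get for every bounded continuous $\Phi$,
\[\E\Big[\Phi(\X,U)\exp\Big(\mathrm i\sum_j\theta_j\Lab'_{U_j}\Big)\Big]=\E\Big[\Phi(\X,U)\exp\Big(-\frac13\sum_{j,l}\theta_j\theta_l\min_{[U_j,U_l]}\X\Big)\Big].\]
Thus, given $\X$, the marginals of $\Lab'$ agree with those of $\Lab$ at almost every $p$-tuple of times. By continuity they agree at every $p$-tuple.
\end{proof}

\section{Scaling limits of maps}\label{sec:maps}

\subsection{Pointed and non-pointed maps}

The map coded by $T_n$ has $\lambda+1$ vertices. Hence $\P^\q_{S=n}$ has a density proportional to $n/(\lambda+1)$ with respect to the law of $M_n$ under $\P^{\q,\bullet}_{S=n}$. By Lemma~\ref{lem:lln}(ii), this density tends to $1$ in $L^1$, so the total variation distance between the two laws tends to $0$ (this reduction is due to \cite{Abr16,BJM14}). We therefore work under $\P^{\q,\bullet}_{S=n}$. Under this law, $\star$ is a uniform vertex given $M_n$.

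\subsection{Two bounds on distances}

The following deterministic bounds are well known \cite{LG07,LGM11}. We include their proofs.

\begin{lem}\label{lem:dist}
\begin{enumerate}
\item For all integers $i\le j$, we have $\dgr(v_i,v_j)\le L(i)+L(j)-2\min_{[i,j]}L+2$.
\item If $u_i$ is $(m,\rho)$-enclosed, then $\dgr(v_i,v_j)>\rho$ for all $j\in\{0,\dots,N\}$ with $|j-i|\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
The steps of $L$ are at least $-1$, so $L\ge L(s(b))$ on each interval $[b,s(b)]$. Iterate $s$ from $i$ and from $j$. Both sequences reach the first index after $j$ with label $\min_{[i,j]}L-1$, or $\star$ if there is none. This proves (i).

For (ii), let $w$ be an enclosing ancestor and let $[i_0,i_1]$ be the indices of its descendants. This interval contains $i$ but not $j$, and $L(i_0)=L(i_1)=\ell(w)$. Labels change by one along each edge, so it suffices to show that every path from $v_i$ to $v_j$ meets a label at most $\ell(w)$.

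Call an index \emph{high} if its label exceeds $\ell(w)$, and \emph{inside} if it lies in $(i_0,i_1)$ modulo $N$. A high vertex of the tree and its last child are both inside or both outside, because the only edge of the tree leaving the subtree of $w$ ends at $w$. If $s(b)$ is high, then all of $[b,s(b)]$ is high. This interval then avoids $i_0$ and $i_1$ modulo $N$, so $b$ and $s(b)$ are both inside or both outside. A path from $v_i$ which meets only labels larger than $\ell(w)$ avoids $\star$, and so it stays inside and never reaches $v_j$.
\end{proof}

\subsection{Tightness of the metric spaces}

Put $d_{(n)}(i/N,j/N)=B_N^{-1/2}\dgr(v_i,v_j)$ and extend $d_{(n)}$ to $[0,1]^2$ by bilinear interpolation. By the triangle inequality and Lemma~\ref{lem:dist}(i), its modulus of continuity is at most a constant times that of $L_{(n)}$, plus a term which tends to $0$. Theorem~\ref{thm:labels}(i) thus shows that $(L_{(n)},d_{(n)})$ is tight.

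Take any subsequence along which this pair converges in law to some $(\Lab,\D)$, jointly with $W_{(n)}\to\X$ if $\alpha=2$. In that case $(\X,\Lab)$ is the pair of Section~\ref{sec:cont}, by Theorem~\ref{thm:labels}(iii). By Skorokhod's theorem, we may assume that these convergences and those of Lemma~\ref{lem:lln}(i) hold almost surely. The limit $\D$ is a continuous pseudo-distance. Applying Lemma~\ref{lem:dist}(i) to both arcs between two indices gives
\begin{equation}\label{eq:upper}
\D\le D_\Lab,
\end{equation}
with $D_\Lab$ defined by the formula of Section~\ref{sec:cont}. Let $\M=[0,1]/\{\D=0\}$, let $\Pi$ be the projection onto it, and let $\mass$ be the image of the Lebesgue measure under $\Pi$.

For $t\in[0,1]$, let $\gamma(t)$ be the index of the $\max(1,\lceil\lambda t\rceil)$-th leaf of $T_n$. By Lemma~\ref{lem:lln}(i), $\gamma(t)/N\to t$ uniformly. The map $t\mapsto v_{\gamma(t)}$ sends $[0,1]$ onto $M_n\setminus\{\star\}$, and it sends the Lebesgue measure to the uniform law. The pairs $(v_{\gamma(t)},\Pi(t))$ therefore form a correspondence which carries a coupling of the two measures. Its distortion is
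\[\sup_{s,t}\big|d_{(n)}(\gamma(s)/N,\gamma(t)/N)-\D(s,t)\big|\longrightarrow0,\]
and this bounds the Gromov--Hausdorff--Prokhorov distance \cite[Proposition~6]{Mie09}. Putting $\star$ back costs at most $B_N^{-1/2}+1/(\lambda+1)$. This proves the first assertion of Theorem~\ref{thm:main}, and shows that every subsequential limit has the law of such a space $(\M,\D,\mass)$.

\subsection{The dimension in the non-Gaussian case}

Let $\alpha<2$. By Theorem~\ref{thm:labels}(i) and \eqref{eq:upper}, the projection $\Pi$ is almost surely $\beta$-H\"older for every $\beta<1/(2\alpha)$. So $\dim\M\le2\alpha$.

For the lower bound, let $U$ be uniform on $[0,1]$ and independent of the rest, and take $I=\lfloor(N+1)U\rfloor$. Suppose that $\D(U,t)<r$ for some $t$ with $|t-U|>\delta$. Then for all large $n$, some index $j$ satisfies $|j-I|>\delta n$ and $\dgr(v_I,v_j)<(2r/a)B_n^{1/2}$. By Lemma~\ref{lem:dist}(ii), $u_I$ is then not $(\delta n,(2r/a)B_n^{1/2})$-enclosed. Write $\mathcal B(x,r)$ for the open balls of $\M$. Fatou's lemma and Theorem~\ref{thm:labels}(ii) give
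\[\P\big(\mass(\mathcal B(\Pi(U),r))>2\delta\big)\le C\,(r^2\delta^{-1/\alpha})^{(\alpha-1)/3}.\]
Fix $\kappa\in(0,2\alpha)$ and take $\delta=r^\kappa$. The right-hand side is summable over $r=2^{-j}$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely,
\[\limsup_{r\to0}r^{-\kappa}\,\mass(\mathcal B(x,r))<\infty\quad\text{for $\mass$-almost every }x.\]
The mass distribution principle gives $\dim\M\ge\kappa$. This proves Theorem~\ref{thm:main}(ii). \qed

\subsection{Identification of the limit in the Gaussian case}

Let $\alpha=2$. We must show that $\D=\D^*$. We first check that $\D(s,t)=0$ whenever $s<t$ and $\X_s=\X_t=\min_{[s,t]}\X$. The local minima of $\X$ are almost surely distinct, so this level is attained at most once in $(s,t)$. By the triangle inequality, we may assume that $\X>\X_s$ on $(s,t)$.

Fix a small $\eta>0$ and choose $s'\in(s,s+\eta)$ with $\X_{s'}<\min_{[s+\eta,t-\eta]}\X$. Let $i$ minimise $W$ over the integers of $[Ns',N(t-\eta)]$, and let $u_j$ be the last descendant of $u_i$, so that $v_i=v_j$. For large $n$ we have $i\le N(s+\eta)$ and $W(\lfloor Nt\rfloor)<W(i)$, hence $N(t-\eta)-1\le j\le Nt$. So $\D$ vanishes at some point of $[s,s+\eta]\times[t-\eta,t]$. Letting $\eta\to0$ gives $\D(s,t)=0$. Together with \eqref{eq:upper} and the definition of $\D^*$, this yields $\D\le\D^*$.

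We finish with Le Gall's re-rooting argument \cite{LG13}. Let $U,U'$ be independent uniform variables, independent of the rest. Given $M_n$, each of the pairs $(v_{\gamma(U)},v_{\gamma(U')})$ and $(\star,v_{\gamma(U')})$ is within $2/(\lambda+1)$ in total variation of a pair of independent uniform vertices. Letting $n\to\infty$ and using \eqref{eq:star}, we see that $\D(U,U')$ has the law of $\Lab_{U'}-\min\Lab$. By \eqref{eq:LG}, this is the law of $\D^*(U,U')$. Since $\D\le\D^*$, the two are almost surely equal at $(U,U')$, and then everywhere by continuity. All subsequential limits thus have the same law, and Theorem~\ref{thm:main}(i) follows. \qed

\end{document}
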